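\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\ch}{\Omega^{ch}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Simple Vertex Algebras Arising From Locally Symmetric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a lattice acting on a bounded symmetric domain $D$, and let $Z$ be a divisor on $\Gamma\backslash D$, possibly empty. We prove that the $\Gamma$-invariant sections of the chiral de Rham complex with poles along $Z$ and at the boundary form a simple vertex algebra if and only if $(\Gamma\backslash D)\setminus Z$ is affine. On the upper half plane we treat all discrete groups: the invariant sections meromorphic at the cusps form a simple vertex algebra exactly when the group is a non-cocompact lattice. Dai and Song had proved simplicity for congruence subgroups of $SL(2,\mathbb Z)$. We also show that if $Z$ is empty and the boundary has codimension at least two, then $\C$ is the only simple quotient.
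\end{abstract}

\maketitle

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} attached to every smooth variety or complex manifold a sheaf of vertex superalgebras $\ch$, the chiral de Rham complex. It is graded by conformal weight, and in weight zero it reduces to the sheaf of differential forms. We drop the prefix ``super'' from now on.

Its global sections have been determined for projective spaces \cite{MS}, compact Ricci-flat K\"ahler manifolds \cite{S,LS}, and compact curves of genus at least two \cite{SX}. For a congruence subgroup $\Gamma\subset SL(2,\mathbb Z)$, Dai \cite{D} used modular forms to describe the $\Gamma$-invariant sections on the upper half plane $\HH$ that are holomorphic at the cusps. That algebra is not simple. Dai and Song \cite[Theorem 1.1]{DS} showed that the larger algebra $\M(\HH,\Gamma)$, in which poles at the cusps are admitted, is a simple topological vertex algebra. They point to arithmetic quotients of Hermitian symmetric spaces as the natural setting for such questions, but their proof rests on computations in $\C[E_4,E_6]$ and is tied to subgroups of $SL(2,\mathbb Z)$. In this paper we determine when simplicity holds for quotients of bounded symmetric domains, without assuming arithmeticity.

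On the upper half plane the exact range of their theorem is as follows.

\begin{theorem}\label{thmA}
Let $\Gamma$ be any discrete subgroup of $SL(2,\mathbb R)$. Then $\M(\HH,\Gamma)$ is simple if and only if $\Gamma\backslash\HH$ is noncompact and has finite area. In that case it is a topological vertex algebra.
\end{theorem}

Now let $D$ be a bounded symmetric domain of dimension $N\geq1$, and let $\Gamma\subset\Aut(D)$ be any lattice. The quotient $X_\Gamma=\Gamma\backslash D$ is a quasi-projective variety. Let $Z\subset X_\Gamma$ be a divisor, by which we mean a closed algebraic subset that is empty or of pure codimension one. We denote by $\M(D,\Gamma,Z)$ the vertex algebra of $\Gamma$-invariant sections with poles allowed along $Z$ and at the boundary. It is defined in Section \ref{sec2.2}, and $\M(\HH,\Gamma,\emptyset)=\M(\HH,\Gamma)$. Our main result is the following criterion.

\begin{theorem}\label{thmB}
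The vertex algebra $\M(D,\Gamma,Z)$ is simple if and only if $X_\Gamma\setminus Z$ is affine.
\end{theorem}

We say that $\Gamma$ has \emph{small boundary} if the boundary of the minimal (Baily--Borel) compactification of $X_\Gamma$ is empty or has codimension at least two. This holds for all cocompact lattices, and for all irreducible lattices when $N\geq2$. For such $\Gamma$, an automorphic form will mean a $\Gamma$-invariant holomorphic section of a positive power of the canonical bundle of $D$.

\begin{cor}\label{corC}
\begin{enumerate}
\item $\M(D,\Gamma,\emptyset)$ is simple if and only if $D\cong\HH^N$ and $\Gamma$ is commensurable with a product of $N$ non-cocompact lattices in $PSL(2,\mathbb R)$.
\item Let $\Gamma$ have small boundary, and let $Z$ be the zero set of a nonzero automorphic form $f$. Then $\M(D,\Gamma,Z)$ is simple if and only if $f$ is a cusp form. In that case it is a topological vertex algebra.
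\end{enumerate}
\end{cor}

\noindent So the literal analogue of the theorem of Dai and Song fails for every irreducible lattice in dimension at least two. What does generalize is the inversion of the cusp form $\Delta$. For $Sp(4,\mathbb Z)$, poles along the divisor of Igusa's cusp form $\chi_{10}$ give a simple vertex algebra. Poles along the divisor of the Eisenstein series of weight $4$ do not, although its complement is quasi-affine. Without poles, simplicity fails in the strongest possible way.

\begin{theorem}\label{thmD}
If $\Gamma$ has small boundary, then $\M(D,\Gamma,\emptyset)$ has a unique maximal ideal, and this ideal has codimension one.
\end{theorem}

The ``if'' part of Theorem \ref{thmB} combines two known ideas. Arakawa and Moreau \cite{AM} proved that chiral differential operators on a smooth affine variety form a simple vertex algebra. We prove the analogue for $\ch$ directly, and then average over a finite group as in Dong and Mason \cite{DM}. The main new point is the converse. It is not formal: Arakawa, Dai and Song \cite{ADS} have recently proved simplicity for chiral differential operators on certain quasi-affine varieties coming from invariant theory. Our obstruction is the positivity of the logarithmic cotangent bundle. For ordinary differential operators, obstructions of this nature go back to the cubic cone \cite{BGG}; see also \cite{Mal}.

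The paper is arranged as follows. In Section \ref{sec2}, we define the algebras and show that simplicity produces certain global differential operators. In Section \ref{sec3}, we prove Theorem \ref{thmB} and Corollary \ref{corC} as cases of a criterion for varieties with nef logarithmic cotangent bundle. In Section \ref{sec4}, we prove Theorem \ref{thmA} and show that the invariant sections are never simple if no growth condition is imposed. In Section \ref{sec5}, we prove Theorem \ref{thmD}.

\section{Chiral De Rham Complex}\label{sec2}

In this section we fix notation, following \cite{MSV,DS}, and collect the known facts on locally symmetric varieties that we need. We then relate ideals to differential operators on pluricanonical forms.

\subsection{Local description of chiral de Rham complex}

Let $U$ be a connected smooth variety or complex manifold of dimension $N$, with tangent bundle $T$ and canonical bundle $K$. Take a chart with coordinates $b^1,\dots,b^N$, \'etale in the algebraic case. A section of $\ch$ on the chart is a polynomial, with coefficients in $\OO$, in the even variables $a^i_{-n},b^i_{-n}$ $(n\geq1)$ and the odd variables $\psi^i_{-n}$ $(n\geq1)$, $\phi^i_{-n}$ $(n\geq0)$. A variable with index $-n$ has conformal weight $n$. The fermionic charge is the number of $\phi$'s minus the number of $\psi$'s. The remaining modes of the generating fields are $b^i_0=b^i$ and
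\begin{equation}\label{modes}
a^i_n=\frac{\partial}{\partial b^i_{-n}},\quad \psi^i_n=\frac{\partial}{\partial\phi^i_{-n}}\quad(n\geq0),\qquad
b^i_n=-\frac{\partial}{\partial a^i_{-n}},\quad \phi^i_n=\frac{\partial}{\partial\psi^i_{-n}}\quad(n\geq1).
\end{equation}
We only consider finite sums of homogeneous sections. Those of weight zero are the differential forms, with $\phi^i_0=db^i$.

If $u$ has weight $h$, we write $u_n=u_{(n+h-1)}$ for the mode that lowers weights by $n$. The field $\sum f_nz^{-n}$ of a function $f$ is the Taylor expansion of $f(b+\sum_{n\neq0}b_nz^{-n})$. In particular,
\begin{equation}\label{fn}
f_0v=fv,\qquad f_nv=0\ \ (n>0),\qquad\text{if $v$ involves no variable $a^i_{-k}$.}
\end{equation}

Each chart carries the four sections
\[
\omega=\sum_i(b^i_{-1}a^i_{-1}+\phi^i_{-1}\psi^i_{-1}),\quad G=\sum_ib^i_{-1}\psi^i_{-1},\quad J=\sum_i\phi^i_0\psi^i_{-1},\quad Q=\sum_ia^i_{-1}\phi^i_0,
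\]
which define its topological vertex algebra structure. With $L_n=\omega_n$, we have
\begin{equation}\label{LGJ}
\begin{gathered}
L_n=-\sum_{i,k}k\,({:}b^i_ka^i_{n-k}{:}+{:}\phi^i_k\psi^i_{n-k}{:}),\quad
G_n=-\sum_{i,k}k\,b^i_k\psi^i_{n-k},\quad J_n=\sum_{i,k}{:}\phi^i_k\psi^i_{n-k}{:},\\
[Q_0,G_n]=L_n,\qquad [J_m,G_n]=-G_{m+n},\qquad [J_m,f_n]=0,
\end{gathered}
\end{equation}
where brackets are supercommutators. By \cite[Theorem 4.2]{MSV}, a change of coordinates fixes $\omega$ and $G$, while
\begin{equation}\label{anomaly}
\tilde J=J+\partial\ell,\qquad \tilde Q=Q-\partial(d\ell).
\end{equation}
Here $\partial=L_{-1}$, and $\ell$ is the logarithm of the Jacobian determinant, up to a fixed sign. Thus $J_0$ and $Q_0$ are globally defined. A vector field $\xi=\sum\xi^i\partial/\partial b^i$ on $U$ gives two global sections of weight one,
\begin{equation}\label{vf}
\iota_\xi=\sum_i\psi^i_{-1}\xi^i,\qquad
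\lambda_\xi=Q_0\iota_\xi=\sum_ia^i_{-1}\xi^i+\sum_{i,j}\phi^j_0\psi^i_{-1}\frac{\partial\xi^i}{\partial b^j},
\end{equation}
and $(\lambda_\xi)_0f=\xi(f)$ for every function $f$.

All our vertex algebras $V$ contain $\omega$. An ideal is therefore a subspace stable under all modes, and it is graded by weight. It makes no difference below whether ideals are also required to be graded by parity. By weak associativity \cite[Proposition 4.1]{DM}, \cite[Proposition 4.5.6]{LL}, the ideal generated by $v\in V$ is
\begin{equation}\label{span}
\operatorname{Span}_\C\{u_{(n)}v\mid u\in V,\ n\in\mathbb Z\}.
\end{equation}

\subsection{$\Gamma$-invariant sections on bounded symmetric domains and cuspidal conditions}\label{sec2.2}

The following proposition summarizes known results.

\begin{prop}\label{cpt}
A lattice $\Gamma\subset\Aut(D)$ has a torsion-free normal subgroup $\Gamma'$ of finite index, which is a product of irreducible lattices, such that $X=\Gamma'\backslash D$ has the following properties.
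\begin{enumerate}
\item The minimal compactification $X^*$ is a normal projective variety on which $\Gamma/\Gamma'$ acts, and $K_X$ extends to an ample $\mathbb Q$-line bundle on $X^*$.
\item There is a smooth projective compactification $\overline X\to X^*$ of $X$, with simple normal crossing boundary $B$, such that $K_{\overline X}+B$ is the pullback of this ample bundle. In particular $K_{\overline X}+B$ is big.
\item The vector bundle $\Omega^1_{\overline X}(\log B)$ is nef.
\end{enumerate}
\end{prop}

\noindent{\it Proof:} Write the identity component of $\Aut(D)$ as $\prod H_i$, where each $\Gamma\cap H_i$ is an irreducible lattice in $H_i$. Choose a neat normal subgroup $\Gamma_0\subset\Gamma$ of finite index \cite[Chapters V, VI]{R}. Since $\Gamma$ permutes the $H_i$, the group $\Gamma'=\prod(\Gamma_0\cap H_i)$ is normal in $\Gamma$. The minimal compactification is functorial and the other assertions pass to products, so it suffices to consider one factor.

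If the factor is compact, use that the Bergman metric has negative Ricci curvature and nonpositive bisectional curvature. If it is a curve, use $\deg(K_{\overline X}+B)>0$. By Margulis \cite{Mar}, any other factor is a ball quotient or is arithmetic. For ball quotients, (1) and (2) are in \cite{Mok}, and (3) is \cite[Theorem 3]{C}. For arithmetic quotients, (1) is \cite{BB}, (2) is \cite{AMRT} together with \cite[Proposition 3.4]{Mu}, and (3) is \cite[Theorem 3.2]{AT}.

The last statement also follows from \cite[Theorem 3.1]{Mu}. The Bergman metric gives $\OO(1)$ on $\mathbb P(\Omega^1_{\overline X}(\log B))$ local weights that are plurisubharmonic off $B=\{z_1\cdots z_r=0\}$ and of size $O(\log\log|z_1\cdots z_r|^{-1})$ near $B$. They extend to plurisubharmonic functions with zero Lelong numbers, so $\OO(1)$ is nef by \cite[Corollary 6.4]{De}.\qed

\medskip

Put $\Lambda=\Gamma/\Gamma'$, so that $X_\Gamma=X/\Lambda$. Given a divisor $Z\subset X_\Gamma$, let $U\subset X$ be the complement of its preimage. We define
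\begin{equation}\label{defM}
\M(D,\Gamma,Z)=\ch(U)^\Lambda,
\end{equation}
using the \emph{algebraic} chiral de Rham complex of $U$. By \'etale descent this does not depend on $\Gamma'$.

For $D=\HH$ the definition of \cite{DS} makes sense for every discrete $\Gamma\subset SL(2,\mathbb R)$. A cusp is the fixed point of a parabolic element. Move it to $\infty$, so that its stabilizer acts through the translations $\tau\mapsto\tau+nh$, $n\in\mathbb Z$. The coefficients of a holomorphic invariant section in the coordinate $b=\tau$ are then functions of $q=e^{2\pi i\tau/h}$. The section belongs to $\M(\HH,\Gamma)$ if they are meromorphic at $q=0$ for every cusp.

When $\Gamma$ is a lattice, this agrees with (\ref{defM}) for $Z=\emptyset$. Indeed, the transition formulas of $\ch$ are polynomial in the Jacobian, its inverse and its derivatives, and $dq/d\tau=2\pi iq/h$. So meromorphy of the coefficients may be tested equally in the coordinate $\tau$, in $q$, or in a nonconstant rational function on $X^*$. It remains to recall that meromorphic functions on the compact curve $X^*$ are rational.

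\begin{lemma}\label{top}
Let a finite group $\Lambda$ act on a smooth variety $U$. If $K$ has a $\Lambda$-invariant flat algebraic connection, then $\ch(U)^\Lambda$ is a topological vertex algebra.
\end{lemma}

\noindent{\it Proof:} Cover $U$ by the analytic charts in which $db^1\wedge\dots\wedge db^N$ is horizontal. This atlas is $\Lambda$-stable and its Jacobian determinants are locally constant. By (\ref{anomaly}), the local $J$ and $Q$ glue to invariant sections. They differ from the $J$ and $Q$ of an algebraic chart by the terms in (\ref{anomaly}), where $d\ell$ is the connection form up to sign. Hence they are algebraic.\qed

\subsection{Differential operators induced by vertex operations}

For $m\geq0$ consider the assignment
\begin{equation}\label{Km}
f\,(db^1\wedge\dots\wedge db^N)^{\otimes m}\longmapsto\prod_{n=0}^{m-1}(\phi^1_{-n}\cdots\phi^N_{-n})\,f .
\end{equation}
Functions and the $\phi^i$ generate a commutative vertex algebra. In it, a change of coordinates gives $\tilde\phi^i_{-n}=\sum_j(\partial\tilde b^i/\partial b^j)\phi^j_{-n}$ plus terms containing some $\phi^j_{-k}$ with $k<n$. The extra terms are killed by the earlier factors in (\ref{Km}). So (\ref{Km}) is independent of the chart, and we use it to regard $K^m$ as a subsheaf of $\ch$.

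\begin{lemma}\label{diffop}
Let $V$ be a vertex algebra of algebraic or holomorphic global sections of $\ch$ on $U$, containing $\omega$ and graded by weight and charge. Suppose that $V$ is simple and contains a nonzero section $s$ of $K^m$, where $m\geq0$. Then there is a differential operator of finite order
\[
P:K^m\to\OO\qquad\text{with}\qquad P(s)=1 .
\]
It is algebraic in the algebraic case, and it commutes with every automorphism of $U$ that fixes $V$ pointwise. In particular, the orders of vanishing of $s$ at the points of $U$ are bounded.
\end{lemma}

\noindent{\it Proof:} By (\ref{span}) we can write $1$ as a finite sum $\sum_ju^j_{(n_j)}s$ with $u^j\in V$. Taking homogeneous components, we may assume that each $u^j$ is homogeneous and that $u^j_{(n_j)}$ carries the weight and charge of $s$ to zero. The sections of weight and charge zero are the functions. So $P=\sum_ju^j_{(n_j)}$ is a map of sheaves $K^m\to\OO$, and it has the stated invariance.

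On a chart, the action of $u^j_{(n_j)}$ on a fixed weight space is a finite sum of products of the variables, the operators (\ref{modes}), and derivatives of the coefficients of $u^j$. Among these only $a^i_0=\partial/\partial b^i$ is not $\OO$-linear, and the number of such factors is at most the weight of $u^j$. Hence $P$ is a differential operator of some finite order $k$, with algebraic coefficients if the $u^j$ are algebraic. If $s$ vanished to order greater than $k$ at a point, then $P(s)$ would vanish there.\qed

\section{Simplicity of vertex algebra $\M(D,\Gamma,Z)$}\label{sec3}

In this section we prove Theorem \ref{thmB}. We first show how to reach the vacuum from any nonzero section on an affine variety. We then show that an operator as in Lemma \ref{diffop} forces the variety to be affine.

\subsection{Reduction to the vacuum on affine varieties}

\begin{theorem}\label{affine}
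Let a finite group $\Lambda$ act on a connected smooth affine variety $U$. Then $\ch(U)^\Lambda$ is simple.
\end{theorem}

\noindent{\it Proof:} We begin with $\ch(U)$ itself. Let $I$ be a nonzero ideal, and let $v\in I$ be a nonzero vector of least weight. Then $u_nv=0$ for all homogeneous $u\in\ch(U)$ and all $n>0$. Choose $b^1,\dots,b^N\in\OO(U)$ that are coordinates on a dense open subset. Choose $0\neq g\in\OO(U)$ such that the vector fields $\xi_i=g\,\partial/\partial b^i$ are regular on $U$. Restriction to the chart is injective, so we may compute there.

The modes $b^i_n$ and $\phi^i_n$ belong to the global sections $b^i$ and $db^i$, so they kill $v$ for $n>0$. By (\ref{modes}), $v$ involves no $a$ and no $\psi$.

Suppose that some $\phi^i_{-n}$ with $n>0$ occurs in $v$, and take $n$ maximal. By (\ref{fn}),
\[
(\iota_{\xi_i})_nv=\sum_kg_{n-k}\psi^i_kv=g\,\psi^i_nv\neq0,
\]
a contradiction. So $v$ involves only the variables $b^j_{-k}$ and $\phi^j_0$.

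Suppose next that some $b^i_{-n}$ with $n>0$ occurs, and take $n$ maximal. Consider the $n$-th mode of the second summand of $\lambda_{\xi_i}$ in (\ref{vf}). Each of its terms is a normally ordered product of modes of a function, of $\phi^j$ and of $\psi^i$. One of the three has positive index, so the term kills $v$. Hence
\[
(\lambda_{\xi_i})_nv=\sum_{k<0}a^i_kg_{n-k}v+\sum_{k\geq0}g_{n-k}a^i_kv=g\,a^i_nv\neq0,
\]
again a contradiction. Thus $v$ is a differential form.

On forms, $(\iota_{\xi_i})_0$ is contraction with $\xi_i$. If $p$ is the top degree occurring in $v$, then $p$ suitable contractions turn $v$ into a nonzero function. So $I\cap\OO(U)$ is a nonzero ideal of $\OO(U)$, and the operators $(\lambda_\xi)_0$ show that it is stable under all vector fields. Since $U$ is affine, these span every tangent space. A nonzero function vanishing at a point therefore has a derivative of smaller order of vanishing there. It follows that $I\cap\OO(U)$ has no common zero, and $1\in I$ by the Nullstellensatz.

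Finally let $0\neq v\in\ch(U)^\Lambda$. By the above and (\ref{span}), $1=\sum_ju^j_{(n_j)}v$ with $u^j\in\ch(U)$. Both $1$ and $v$ are invariant, so the identity persists when each $u^j$ is replaced by its average over $\Lambda$. Hence $v$ generates the unit ideal of $\ch(U)^\Lambda$.\qed

\subsection{Logarithmic jets and affineness}

In this subsection $\overline X$ is any connected smooth projective variety with a simple normal crossing divisor $B$. We fix a divisor containing $B$ and denote its complement by $U$.

\begin{prop}\label{jets}
Assume that $\Omega^1_{\overline X}(\log B)$ is nef. Let $\LL$ be an ample line bundle on $\overline X$, and let $s\in H^0(\overline X,\LL)$. If there is an algebraic differential operator $P:\LL|_U\to\OO_U$ with $P(s)=1$, then $U$ is affine.
\end{prop}

\noindent{\it Proof:} We construct an affine variety over $U$, of the kind used in Jouanolou's device \cite{J}, of which $P$ is a section.

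Let $k$ be the order of $P$, and let $\mathcal D$ be the sheaf on $\overline X$ of logarithmic differential operators $\LL\to\OO$ of order at most $k$. Where $\LL$ is trivial and $B=\{z_1\cdots z_r=0\}$, it is the free left $\OO$-module on the monomials of degree at most $k$ in
\[
z_1\partial_{z_1},\dots,z_r\partial_{z_r},\ \partial_{z_{r+1}},\dots,\partial_{z_N}.
\]
The order filtration gives the dual bundle $\mathcal D^*$ a filtration with quotients
\[
\Sym^j\Omega^1_{\overline X}(\log B)\otimes\LL,\qquad 0\leq j\leq k.
\]
Symmetric powers of a nef bundle are nef, a nef bundle twisted by an ample line bundle is ample, and extensions of ample bundles are ample \cite[\S\S6.1--6.2]{La}. So $\mathcal D^*$ is ample. This means that $\OO(1)$ is ample on the projective bundle of lines in $\mathcal D$.

Evaluation on $s$ is an $\OO$-linear map $\mathcal D\to\OO$, hence a section of $\OO(1)$. The locus $Y$ where this section does not vanish is affine. Its points are the pairs $(x,\C p)$ with $p$ in the fiber of $\mathcal D$ at $x$ and $p(s)\neq0$. The inclusion $U\to\overline X$ is an affine morphism, because $U$ is the complement of a Cartier divisor. Therefore $Y_U=Y\times_{\overline X}U$ is affine too.

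As $U$ does not meet $B$, the operator $P$ is a section of $\mathcal D$ over $U$. Since $P(s)=1$, the map $x\mapsto(x,\C P_x)$ is a section of $Y_U\to U$. A section of a separated morphism is a closed immersion, so $U$ is affine.\qed

\begin{theorem}\label{general}
Assume that $\Omega^1_{\overline X}(\log B)$ is nef and $K_{\overline X}+B$ is big. Let $\Lambda$ be a finite group acting on $U$. Then $\ch(U)^\Lambda$ is simple if and only if $U$ is affine.
\end{theorem}

\noindent{\it Proof:} One direction is Theorem \ref{affine}. Suppose that $\ch(U)^\Lambda$ is simple. Take a very ample line bundle $\LL$ on $\overline X$ and a nonzero section $s$ of it. Since $K_{\overline X}+B$ is big, Kodaira's lemma gives $m>0$ and a nonzero homomorphism
\[
t:\LL\to\OO_{\overline X}(m(K_{\overline X}+B)).
\]
Put $\eta=t(s)|_U\in H^0(U,K^m)$ and $\eta'=\prod_{1\neq\gamma\in\Lambda}\gamma^*\eta$. Then $\eta'\eta$ is a nonzero $\Lambda$-invariant section of $K^{m|\Lambda|}$, so it lies in $\ch(U)^\Lambda$. Lemma \ref{diffop} gives an algebraic differential operator $P$ with $P(\eta'\eta)=1$. The differential operator
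\[
\LL|_U\to\OO_U,\qquad e\mapsto P(\eta'\,t(e))
\]
sends $s$ to $1$. By Proposition \ref{jets}, $U$ is affine.\qed

\medskip

\noindent{\it Proof of Theorem \ref{thmB}:} By Proposition \ref{cpt}, Theorem \ref{general} applies to (\ref{defM}). The variety $U$ is affine if and only if its finite quotient $X_\Gamma\setminus Z$ is affine.\qed

\medskip

\noindent{\it Proof of Corollary \ref{corC}:} (1) The variety $X$ is a product of quotients by irreducible lattices, and it is affine if and only if every factor is. A noncompact curve is affine. Any other factor has small boundary \cite{BB,Mok}, so its regular functions are constant and it is not affine.

(2) By normality of $X^*$ and GAGA, a power of $f$ extends to a section of an ample line bundle on $X^*$. Let $W$ be the affine open set where this section does not vanish. Then $U=W\cap X$, and $f$ is a cusp form exactly when $W\subset X$. In that case $U=W$ is affine. Moreover $f$ is an invariant trivialization of a power of $K$ on $U$, so Lemma \ref{top} applies. Otherwise $W\setminus U$ is nonempty of codimension at least two. Then $\OO(U)=\OO(W)$ although $U\neq W$, so $U$ is not affine. In both cases we conclude by Theorem \ref{thmB}.\qed

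\section{Invariant global sections for arbitrary discrete groups}\label{sec4}

In this section we drop the assumption of finite covolume. The obstruction to simplicity now comes from functions with zeros of unbounded order.

\medskip

\noindent{\it Proof of Theorem \ref{thmA}:} Suppose first that $\Gamma$ is a lattice. The curve $X_\Gamma$ is affine exactly when it is noncompact, so the assertion on simplicity is a case of Theorem \ref{thmB}. A line bundle on a smooth affine curve has an algebraic connection, and every such connection is flat. Averaging one on $K_X$ over $\Lambda$, we obtain the topological structure from Lemma \ref{top}.

Suppose now that $\Gamma\backslash\HH$ has infinite area. The Riemann surface $R$ obtained by adding the cusps is noncompact, since every point of $R$ has a neighborhood of finite area. Choose distinct points $x_1,x_2,\dots$ of $\Gamma\backslash\HH$ with no accumulation point in $R$. By the Weierstrass theorem for open Riemann surfaces \cite[\S26]{Fo}, there is a holomorphic function on $R$ with a zero of order exactly $n$ at $x_n$ for each $n$. Its pullback to $\HH$ is a nonzero element of $\M(\HH,\Gamma)$ with zeros of unbounded order. By Lemma \ref{diffop} with $m=0$, the algebra is not simple.\qed

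\medskip

For groups of infinite covolume in dimension at least two we have not defined a cuspidal condition, and Theorem \ref{thmB} makes no claim about them. Without a cuspidal condition, however, there is a uniform answer, even for domains that are not symmetric.

\begin{theorem}\label{nogrowth}
Let $D\subset\C^N$ be any bounded domain, and let $\Gamma\subset\Aut(D)$ act properly discontinuously. The vertex algebra of all $\Gamma$-invariant holomorphic sections of $\ch$ on $D$ is not simple.
\end{theorem}

\noindent{\it Proof:} Suppose that it is simple. If $f$ were a nonconstant invariant holomorphic function, we could choose a nonzero holomorphic function $g$ on the domain $f(D)\subset\C$ with zeros of unbounded order. Then $g\circ f$ would contradict Lemma \ref{diffop}. So all invariant holomorphic functions are constant. In particular $\Gamma$ is infinite, since otherwise some coefficient of $\prod_\gamma(t-z_1\circ\gamma)$ would be a nonconstant invariant.

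We use two classical facts. First, let $j_\gamma$ be the Jacobian determinant of $\gamma$, let $C\subset D$ be compact, and let $C'\subset D$ be a compact neighborhood of $C$. The mean value inequality and proper discontinuity give Poincar\'e's estimate
\begin{equation}\label{poincare}
\sum_{\gamma\in\Gamma}\sup_C|j_\gamma|^2\leq \mathrm{const}\cdot\sum_{\gamma\in\Gamma}\operatorname{vol}(\gamma C')<\infty .
\end{equation}
Second, if $\sum|c_\gamma|<\infty$, then the power sums $\sum c_\gamma^r$, $r\geq1$, determine the set of nonzero $c_\gamma$. Indeed, they are the Taylor coefficients of $\sum c_\gamma/(1-tc_\gamma)$, whose poles are the inverses of the nonzero $c_\gamma$.

Let $\nu=dz_1\wedge\dots\wedge dz_N$. Applying the second fact to $c_\gamma=j_\gamma(z_0)^2$ at any point $z_0$, we find $m\geq2$ such that the invariant section $s=\sum_\gamma\gamma^*\nu^m$ of $K^m$ is nonzero. Let $P$ be the invariant operator of Lemma \ref{diffop}, and put $F=P(\nu^m)\in\OO(D)$. Then $P(\gamma^*\nu^m)=F\circ\gamma$. By (\ref{poincare}) and the Cauchy estimates,
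\begin{equation}\label{partition}
\sum_{\gamma\in\Gamma}F(\gamma z)=P(s)=1,
\end{equation}
with normal convergence on compact sets. Each power sum $\sum_\gamma F(\gamma z)^r$ is an invariant holomorphic function, hence constant. So the set of nonzero numbers $F(\gamma z)$, $\gamma\in\Gamma$, does not depend on $z$. Thus $F$ takes only countably many values and is constant. This contradicts (\ref{partition}), because $\Gamma$ is infinite.\qed

\section{Maximal ideals and the first Chern class}\label{sec5}

In this section we prove Theorem \ref{thmD}. We assume that $\Gamma$ has small boundary and take $X=\Gamma'\backslash D$ as in Proposition \ref{cpt}, so that $\OO(X)=\C$. The failure of $J$ to be globally defined will force $\omega$ to generate a proper ideal.

\subsection{Tensors on $X$}

\begin{lemma}\label{tensors}
\begin{enumerate}
\item The bundles $T$ and $\Sym^2T\otimes\Omega^1$ have no nonzero sections on $X$.
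\item Let $A$ be an endomorphism of $\Omega^1_X$. If the induced map on $H^1(X,\Omega^1)$ kills $c_1(T)$, then $\tr A=0$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof:} By Proposition \ref{cpt}, $X^*$ is log canonical with ample canonical divisor. The tangent sheaf of such a variety is semistable with respect to the canonical divisor \cite{G}. By Flenner's theorem \cite{Fl}, it stays semistable on a general complete intersection curve $C$ of large degree. These curves are smooth, avoid the boundary, and cover a dense subset of $X$. If $N=1$, we take $C=X$. On $C$ the bundle $T$ is semistable of negative slope, and $\Sym^2T\otimes\Omega^1$ is semistable of the same slope. Neither has a nonzero section on $C$, which proves (1).

In (2), the characteristic polynomial of $A$ is constant. So there is a splitting $T=E\oplus F$ such that $A$ preserves $E^*$ and $F^*$, is invertible on $E^*$, and is nilpotent on $F^*$. As in \cite[Lemma 3.1]{Be}, projecting the Lie bracket to $E$ defines a partial connection on $E$ along $F$. Hence $c_1(E)$ lies in the summand $H^1(X,E^*)$ of $H^1(X,\Omega^1)$, and likewise $c_1(F)\in H^1(X,F^*)$. Since $A$ kills $c_1(E)+c_1(F)$, we get $c_1(E)=0$, and so $\deg E|_C=0$. A nonzero subbundle of $T|_C$ has negative degree. Therefore $E=0$ and $A$ is nilpotent.\qed

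\subsection{Sections of weight one and two}

Let $V^q_h$ denote the part of $\ch(X)$ of weight $h$ and charge $q$. Thus $V^0_0=\C$, and $V^q_0=0$ for $q<0$.

\begin{lemma}\label{low}
We have $L_1V^0_1=0$ and $L_2V^0_2=0$.
\end{lemma}

\noindent{\it Proof:} For $w\in V^0_h$ we have $G_hw\in V_0^{-1}=0$, so $L_hw=G_hQ_0w$ by (\ref{LGJ}). It suffices to show that $G_hV^1_h=0$ for $h=1,2$.

On local sections of weight one, $f_1=\sum_i(\partial f/\partial b^i)\,b^i_1$ for every function $f$, and $G_1=-\sum_i\psi^i_0b^i_1$. So a local section $u$ of weight one and charge one defines an endomorphism $A_u$ of $\Omega^1$, independent of the coordinates, with
\begin{equation}\label{Au}
A_u(df)=f_1u,\qquad G_1u=-\tr A_u .
\end{equation}
Cover $X$ by charts, and let $J^\alpha$ be the section $J$ of the chart $\alpha$. By (\ref{anomaly}),
\begin{equation}\label{J1}
J^\beta_1=J^\alpha_1-(\ell_{\alpha\beta})_1 ,
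\end{equation}
where the cocycle $d\ell_{\alpha\beta}$ represents a nonzero multiple of $c_1(T)$. The operator $(\ell_{\alpha\beta})_1$ involves only derivatives of $\ell_{\alpha\beta}$, so it is algebraic.

Let $u\in V^1_1$. The $1$-forms $J^\alpha_1u$ satisfy $J^\beta_1u-J^\alpha_1u=-A_u(d\ell_{\alpha\beta})$. So $A_u$ kills $c_1(T)$, and $G_1u=0$ by Lemma \ref{tensors}(2) and (\ref{Au}). This proves $L_1V^0_1=0$.

Now let $u\in V^1_2$. For local functions $f,g$ we have
\[
f_1g_1u=\sum_{i,j}\frac{\partial f}{\partial b^i}\frac{\partial g}{\partial b^j}\,b^i_1b^j_1u .
\]
This expression defines a global section of $\Sym^2T\otimes\Omega^1$, so it vanishes by Lemma \ref{tensors}(1). By (\ref{Au}) and (\ref{J1}), the endomorphisms attached to the local sections $J^\alpha_1u$ therefore agree on overlaps. Call the resulting global endomorphism $A$. Since $J_1$ commutes with the modes of functions,
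\[
(J^\beta_1)^2u-(J^\alpha_1)^2u=-2(\ell_{\alpha\beta})_1J^\alpha_1u=-2A(d\ell_{\alpha\beta}).
\]
So $A$ kills $c_1(T)$, and $G_1J^\alpha_1u=-\tr A=0$. Put $w=G_1u\in V^0_1$. By (\ref{LGJ}),
\[
G_2u=G_1J^\alpha_1u-J^\alpha_1G_1u=-J^\alpha_1w .
\]
The derivation $f\mapsto f_1w$ is a global vector field, so it is zero and $b^i_1w=0$ for all $i$. Also $\psi^i_1w=0$, as it has weight zero and charge $-1$. The formulas (\ref{LGJ}) now give
\[
J^\alpha_1w=\sum_i\phi^i_1\psi^i_0w=-L_1w,
\]
which vanishes by the first part. Hence $G_2u=0$.\qed

\medskip

\noindent{\it Proof of Theorem \ref{thmD}:} Write $\M=\M(D,\Gamma,\emptyset)\subset\ch(X)$, and let $\varepsilon:\M\to\C$ be the projection to weight and charge zero. We claim that $\ker\varepsilon$ is the unique maximal ideal.

We have $\varepsilon L_0=0$, and $\varepsilon L_1=\varepsilon L_2=0$ by Lemma \ref{low}. Since $[L_1,L_h]=(1-h)L_{h+1}$, it follows that $\varepsilon L_h=0$ for all $h\geq0$. Let $u\in\M$ have weight $h$. Then $u_{(n)}\omega$ has weight zero only for $n=h+1$. As there are no negative weights, skew-symmetry gives $u_{(h+1)}\omega=\pm L_hu$. By (\ref{span}), the ideal $I$ generated by $\omega$ lies in $\ker\varepsilon$.

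The ideal $I$ is graded by weight and charge. By skew-symmetry it contains $L_0v=\omega_{(1)}v$ for every $v\in\M$, and hence every vector of positive weight. So $\M/I$ is concentrated in weight zero and nonnegative charge, with $\C$ in charge zero. Its part of positive charge is then an ideal, whose preimage in $\M$ is $\ker\varepsilon$.

Finally, an ideal not contained in $\ker\varepsilon$ contains an element of weight zero of the form $1+\theta$, where $\theta$ is a sum of forms of positive degree. Since $\theta$ is nilpotent, that ideal contains $1$.\qed

\end{document}
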